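\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Hil}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\begin{document}

\title{\bf Trotter's Formula and Nuclearity\\ in Conformal Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buchholz, D'Antoni and Longo showed that in chiral Conformal QFT the trace class
condition $\Tr(e^{-sL_0})<\infty$ is equivalent to $L^2$-nuclearity and leads to
modular and Buchholz-Wichmann nuclearity. Their work rests on the identity
$\D_1^{1/4}\D_2^{-is}\D_1^{-1/4}=e^{-2\pi sL_0}$ for positive energy
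representations of the universal cover of $SL(2,\R)$. We prove this identity in a
few lines, for all such representations at once, from Trotter's product formula.
A single matrix factorization then gives the chain of nuclearity conditions, with
better constants. One link of the chain uses the Bisognano-Wichmann property, and
an example shows that its quantitative form fails without that property.
\end{abstract}

\section{Introduction}

The axioms of local Quantum Field Theory put no limit on the number of states of
bounded energy that fit into a bounded region. Buchholz and Wichmann \cite{BW}
proposed such a limit: the map $X\mapsto e^{-\beta H}X\Omega$ should be nuclear
on each local algebra. Suitable bounds on its nuclear norm yield the split
property and thermal equilibrium states \cite{BJ}. In a chiral conformal model,
however, the quantity one knows is usually the character $\Tr(e^{-sL_0})$.

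Buchholz, D'Antoni and Longo \cite{BDL} connected the two. To an inclusion of
intervals $I\Subset\tilde I$ at inner distance $\ell$ they attach the operator
$\D_{\tilde I}^{1/4}\D_I^{-1/4}$, and they prove that its trace norm is
$\Tr(e^{-\ell L_0})$. From this they obtain the chain
\begin{equation}\label{chain}
\begin{gathered}
\text{trace class condition}\ \Leftrightarrow\ L^2\text{-nuclearity}\
\Rightarrow\ \text{modular nuclearity}\\
\Rightarrow\ \text{Buchholz-Wichmann nuclearity}\ \Rightarrow\
\text{conformal nuclearity}.
\end{gathered}
\end{equation}
The theorem behind it, \cite[Thm.~2.3]{BDL}, is a formula suggested by Schroer
and Wiesbrock (see \cite{S}):
\begin{equation}\label{SW}
\D_1^{1/4}\D_2^{-is}\D_1^{-1/4}=e^{-2\pi sL_0},\qquad s\geq0 .
\end{equation}
Here $\D_1$ and $\D_2$ belong to the upper and the right semicircle, in any
positive energy representation of the universal cover of the M\"obius group.

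The proof in \cite{BDL} treats $SL(2,\R)$ first, by Nelson's analytic vectors and
the isotony theorem of modular localization \cite{BGL}. It reaches the universal
cover through a theorem of Araki and Zsid\'o \cite{AZ}, tensor powers, a
deformation of the lowest weight and a direct integral. The passage to
Buchholz-Wichmann nuclearity needs in addition an inequality from \cite{BDL2},
which is extended to the cover in a similar way.

None of this is needed below. The generators of the two groups in \eqref{SW} are
proportional to $H-H'$ and $H+H'$, where $H$ and $H'$ are the positive generators
of the translations and of their conjugates under $x\mapsto-1/x$. Conjugation by
$\D_1^{1/4}$ turns $e^{iaH}$ into $e^{-aH}$ and $e^{-iaH'}$ into $e^{-aH'}$. It
therefore turns one Trotter product into the other, and we may pass to the limit
because $\D_1^{1/4}$ is closed. The Gauss factorization of one $2\times2$ matrix
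supplies the rest, including the inequality. It also gives the bound
\[
\|X\in\A(I)\mapsto e^{-\beta H}X\Omega\|_1\leq\Tr(e^{-sL_0}),
\qquad \sinh s=2\beta/|I| ,
\]
for every $\beta>0$ and every interval $I\subset\R$ of length $|I|$.

Several ingredients are borrowed. Lemma \ref{B} is the familiar analytic
continuation of Borchers' relations \cite{B}. The computation in Theorem \ref{L2}
and the factorizations of nuclear maps in Section \ref{nets} follow \cite{BDL},
and a remark after Theorem 3.3 of that paper suggests continuing a group identity
analytically, as we do in Section \ref{ineq}. Trotter's formula has long been
used for half-sided modular inclusions \cite{W}. The work closest in spirit is
that of Neeb \cite{N}, who studies $A\mapsto\D^{\la}A\D^{-\la}$ as a continuous
homomorphism on the operators preserving a standard subspace, and compares it
with representations of Olshanski semigroups. Formulas for
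$\D_{\tilde I}^{\la}\D_I^{-\la}$ in terms of conformal generators also appear in
\cite{CLL}. What we add is the proof of \eqref{SW}, the direct proof of the
inequality, the improved bounds and the example in the Appendix.

One hypothesis deserves comment. Like \cite{BDL}, we do not assume locality. For
the link from modular to Buchholz-Wichmann nuclearity, and the results that
depend on it, we assume that the modular groups are the dilations. This
Bisognano-Wichmann property is automatic for local and twisted local nets. It is
not listed in \cite[Prop.~6.1]{BDL}, but the proof there uses it, and the
Appendix shows that the proposition is false without it.

Sections \ref{identity}--\ref{ineq} concern representations only. Section
\ref{nets} proves \eqref{chain}, and Section \ref{kms} draws the consequence for
thermal states.

\section{An intertwining identity for the M\"obius group}\label{identity}

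Let $G$ be the universal cover of $PSL(2,\R)$, acting on $S^1=\R\cup\{\infty\}$.
Intervals are open, non-empty and non-dense, and $I\Subset\tilde I$ means that
$\tilde I$ contains the closure of $I$. Let $U$ be a strongly continuous unitary
representation of $G$ on $\Hil$ whose rotation generator $L_0$ is positive.
Scalar products are linear in the second variable.

We write $e^{isH}$, $e^{isH'}$, $e^{isK_1}$, $e^{isK_2}$ for the unitary groups
that represent the lifts to $G$ of the flows
\[
x\mapsto x+s,\qquad x\mapsto\frac{x}{1-sx},\qquad x\mapsto e^sx,\qquad
x\mapsto\frac{x+\tanh(s/2)}{1+x\tanh(s/2)} .
\]
The last two flows are the dilations of the semicircles $I_1=(0,\infty)$ and
$I_2=(-1,1)$. Put $\D_j=e^{-2\pi K_j}$, and $\D_I=U(g)\D_1U(g)^*$ for $I=gI_1$,
so that $\D_{I_j}=\D_j$. The group law gives
\begin{equation}\label{scale}
e^{isK_1}He^{-isK_1}=e^sH,\qquad e^{isK_1}H'e^{-isK_1}=e^{-s}H' .
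\end{equation}
The vector fields belonging to $H$, $H'$, $L_0$, $K_2$ are $\partial_x$,
$x^2\partial_x$, $\frac12(1+x^2)\partial_x$, $\frac12(1-x^2)\partial_x$. Hence
\begin{equation}\label{sum}
L_0=\tfrac12(H+H'),\qquad K_2=\tfrac12(H-H')
\end{equation}
on the smooth vectors of $U$, which form a core for every generator. In
particular $H\pm H'$ are essentially selfadjoint on $\Dom H\cap\Dom H'$.
Conjugating $L_0$ by dilations gives $e^sH+e^{-s}H'\geq0$ on smooth vectors for
all $s$, so $H,H'\geq0$. Thus $e^{iwH}$ and $e^{iwH'}$ are contractions for
$\Im w\geq0$, strongly continuous in $w$ and holomorphic for $\Im w>0$.

We use two textbook facts. First, a function that is continuous on a closed
strip, holomorphic inside and zero on one edge vanishes identically, by Schwarz
reflection. The second is Trotter's formula \cite[Thm.~VIII.31]{RS}: if $P,Q$ are
selfadjoint and $P+Q$ is essentially selfadjoint on $\Dom P\cap\Dom Q$, with
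closure $R$, then $(e^{isP/n}e^{isQ/n})^n\to e^{isR}$ strongly; if also
$P,Q\geq0$ and $s\geq0$, then $(e^{-sP/n}e^{-sQ/n})^n\to e^{-sR}$ strongly.

For $\D$ positive, selfadjoint and non-singular, the notation
$P\D^{-\la}\doteq B$ means that the product is defined on all of $\Dom\D^{-\la}$
and agrees there with the bounded operator $B$. For bounded $A$,
\[
\D^{\la}A\D^{-\la}\doteq B\quad\Longleftrightarrow\quad
A\oplus B\ \text{maps the graph of $\D^\la$ into itself}.
\]
The graph is a closed subspace of $\Hil\oplus\Hil$. So {\em such relations can be
multiplied, and they pass to strong limits in $A$ and $B$.}

By \eqref{scale}, the operator $\D=\D_1$ satisfies
\begin{equation}\label{Bor}
\D^{it}H\D^{-it}=e^{-2\pi t}H,\qquad \D^{it}H'\D^{-it}=e^{2\pi t}H',
\qquad t\in\R .
\end{equation}

\begin{Lemma}\label{B}
Let $\D$ be a positive, non-singular selfadjoint operator satisfying \eqref{Bor}.
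For $a\geq0$, $0<\la\leq1/2$ and $\zeta=e^{2\pi i\la}$ we have
\[
\D^\la e^{iaH}\D^{-\la}\doteq e^{ia\zeta H},\qquad
\D^\la e^{-iaH'}\D^{-\la}\doteq e^{-ia\bar\zeta H'} .
\]
\end{Lemma}

\begin{proof}
Let $\xi,\eta\in\Dom\D^\la$. By \eqref{Bor}, the equality
\[
(\D^{\bar z}\eta,\,e^{iaH}\xi)=\big(\eta,\,\exp(iae^{2\pi iz}H)\,\D^z\xi\big)
\]
holds for imaginary $z$. On the strip $0\leq\Re z\leq\la$ we have
$\Im e^{2\pi iz}\geq0$, so both sides are continuous there and holomorphic
inside. They therefore agree at $z=\la$. As $\D^\la$ is selfadjoint, this says
that $e^{iaH}\xi\in\Dom\D^\la$ and
$\D^\la e^{iaH}\xi=e^{ia\zeta H}\D^\la\xi$. For $H'$, replace $e^{2\pi iz}$ by
$-e^{-2\pi iz}$, whose imaginary part is also non-negative on the strip.
\end{proof}

\begin{Thm}\label{main}
{\rm \cite[Thm.~2.3]{BDL}.} In every positive energy unitary representation of
$G$, and for every $s\geq0$,
\begin{equation}\label{magic}
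\D_1^{1/4}e^{isK_2}\D_1^{-1/4}\doteq e^{-sL_0} .
\end{equation}
Equivalently, $\D_1^{1/4}\D_2^{-is}\D_1^{-1/4}$ has the same domain as
$\D_1^{-1/4}$, and its closure is $e^{-2\pi sL_0}$.
\end{Thm}

\begin{proof}
Apply Lemma \ref{B} with $\la=1/4$ and $a=s/2n$, and multiply:
\[
\D_1^{1/4}\big(e^{isH/2n}e^{-isH'/2n}\big)^n\D_1^{-1/4}
\doteq\big(e^{-sH/2n}e^{-sH'/2n}\big)^n .
\]
By \eqref{sum} and Trotter's formula, the two $n$-th powers converge strongly to
$e^{isK_2}$ and $e^{-sL_0}$.
\end{proof}

\section{Characters and $L^2$-nuclearity}

We write $A\simeq B$ if $A=VBW$ with $V,W$ unitary. Such operators have the same
trace norm $\|\cdot\|_1$, finite or not.

\subsection{A factorization of the rotation semigroup}

The identity $\frac{x+a}{1+ax}=a+(1-a^2)\frac{x}{1+ax}$ is the Gauss
factorization of the dilations of $I_2$. It gives, for $s\in\R$,
\begin{equation}\label{gauss}
e^{isK_2}=e^{iaH}e^{iuK_1}e^{-iaH'},\qquad
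a=\tanh\tfrac s2,\quad u=-2\log\cosh\tfrac s2 .
\end{equation}
There is no ambiguity from the covering: the two sides come from continuous paths
in $G$ that start at the identity and have the same image in $PSL(2,\R)$.

\begin{Prop}\label{fact}
For $s\geq0$, with $a$ and $u$ as in \eqref{gauss},
\begin{equation}\label{euclid}
e^{-sL_0}=e^{-aH}e^{iuK_1}e^{-aH'} .
\end{equation}
Consequently, for all $b,c>0$,
\begin{equation}\label{bc}
e^{-bH}e^{-cH'}\simeq e^{-sL_0},\qquad\text{where}\quad \sinh^2(s/2)=bc .
\end{equation}
\end{Prop}

\begin{proof}
Conjugate \eqref{gauss} by $\D_1^{1/4}$, which commutes with $e^{iuK_1}$. Theorem
\ref{main} on the left and Lemma \ref{B} on the right give \eqref{euclid}. By
\eqref{scale}, the right side of \eqref{euclid} is
$e^{-aH}e^{-ae^{-u}H'}e^{iuK_1}$, and $a\cdot ae^{-u}=\sinh^2(s/2)$. This proves
\eqref{bc} for one pair $(b,c)$ with the given product. Conjugation by dilations
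gives all the others.
\end{proof}

\noindent{\it Remark.} Multiplying \eqref{euclid} by its adjoint gives
\cite[Thm.~3.3]{BDL}:
$e^{-2sL_0}=e^{-\tanh(s/2)H}e^{-\sinh(s)H'}e^{-\tanh(s/2)H}$.

\subsection{The embedding operators}

Given $I\Subset\tilde I$, choose $g\in G$ with $g\tilde I=I_1$ and write
$gI=(x,y)$. The ratio $y/x$ does not depend on $g$. The {\em inner distance}
$\ell=\ell(\tilde I,I)>0$ is defined by
\[
\sinh^2(\ell/2)=\frac{x}{y-x} .
\]
This is the distance used in \cite{BDL}, since it is M\"obius invariant and equals
$s$ for $(\tanh\frac s2,\coth\frac s2)\Subset I_1$. For $(-q,q)\Subset(-1,1)$ it
is $-\log q$.

\begin{Thm}\label{L2}
Let $I\Subset\tilde I$ and $0<\la<1/2$. Then
$\D_{\tilde I}^\la\D_I^{-\la}\doteq T_{\tilde I,I}(\la)$, where
\begin{equation}\label{s}
T_{\tilde I,I}(\la)\simeq e^{-sL_0},\qquad
\sinh(s/2)=\sin(2\pi\la)\sinh(\ell/2) .
\end{equation}
In particular $\|T_{\tilde I,I}(1/4)\|_1=\Tr(e^{-\ell L_0})$.
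\end{Thm}

\begin{proof}
By covariance we may take $\tilde I=I_1$ and $I=(b,\,b+1/c)$ with $b,c>0$. Then
$bc=\sinh^2(\ell/2)$, and $I$ is the image of $I_1$ under
$x\mapsto b+x/(1+cx)$. So $\D_I=V\D_1V^*$ with $V=e^{ibH}e^{-icH'}$. Lemma
\ref{B} gives
\begin{equation}\label{T}
\D_1^\la\D_I^{-\la}=\D_1^\la V\D_1^{-\la}V^*
\doteq e^{ib\zeta H}e^{-ic\bar\zeta H'}V^*
\simeq e^{-b\sin(2\pi\la)H}e^{-c\sin(2\pi\la)H'} ,
\end{equation}
because the real part of $\zeta$ contributes only unitary factors at the two
ends. Now apply \eqref{bc}.
\end{proof}

\section{An inequality for the translation Hamiltonian}\label{ineq}

Part (i) below strengthens \cite[Prop.~4.1]{BDL}, which has $2r\tan(2\pi\la)$ in
place of $r\tan(\pi\la)$ and requires $\la<1/4$.

\begin{Prop}\label{HD}
Let $I\subset\R$ be an interval of length $2r$, let $0<\la<1/2$ and
$\beta\geq r\tan(\pi\la)$. Then $e^{-\beta H}\D_I^{-\la}\doteq B$, where
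\begin{itemize}
\item[\rm(i)] $\|B\|\leq1$;
\item[\rm(ii)] if $\beta=r\tan(2\pi\la)$, then $B\simeq e^{-sL_0}$ with
$\sinh s=\beta/r$.
\end{itemize}
\end{Prop}

\begin{proof}
Conjugating by a translation and a dilation, we may assume $I=I_2$ and $r=1$. Let
$\xi\in\Dom\D_2^{-\la}$, and let $\eta$ have compact spectral support for $K_1$.
For real $z$, \eqref{gauss} gives
\[
(\eta,\,e^{-iaH}e^{izK_2}\xi)=(e^{-i\bar uK_1}\eta,\,e^{-iaH'}\xi),\qquad
a=\tanh\tfrac z2,\quad u=-2\log\cosh\tfrac z2 .
\]
On the strip $-2\pi\la\leq\Im z\leq0$ we have $\Re\cosh(z/2)>0$ and $\Im a\leq0$.
So both sides are continuous there and holomorphic inside, and they agree at
$z=-2\pi i\la$. At this point $e^{izK_2}=\D_2^{-\la}$ and $a=-it$ with
$t=\tan(\pi\la)$, while $u=\log(1+t^2)$ is real. Hence
$e^{-tH}\D_2^{-\la}\doteq e^{iuK_1}e^{-tH'}$, and
\[
B=e^{-(\beta-t)H}e^{iuK_1}e^{-tH'}\simeq e^{-(\beta-t)H}e^{-te^{-u}H'} .
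\]
This proves (i). In (ii) we have $\beta=2t/(1-t^2)$, so \eqref{bc} applies with
$\sinh^2(s/2)=(\beta-t)t/(1+t^2)=t^2/(1-t^2)$. Thus $\tanh(s/2)=t$ and
$\sinh s=\beta$.
\end{proof}

\section{Nuclearity conditions for M\"obius covariant nets}\label{nets}

A {\em M\"obius covariant net} is an inclusion preserving map $I\mapsto\A(I)$ from
intervals to von Neumann algebras on $\Hil$, together with a representation $U$
as above and a $U$-invariant unit vector $\Omega$. One requires
$U(g)\A(I)U(g)^*=\A(gI)$, $\bigvee_I\A(I)=B(\Hil)$ and
$\bigcap_I\A(I)=\mathbb C$. Locality is not required.

The vector $\Omega$ is cyclic and separating for each $\A(I)$
\cite[Thm.~2.1]{DLR}. We denote the modular operator by $\D_{\A(I)}$. The net has
the {\em Bisognano-Wichmann property} if $\D_{\A(I)}=\D_I$ for all $I$. This is
the case for local and twisted local nets \cite[Prop.~2.2]{DLR}.

We shall use Borchers' theorem \cite{B}. Let $\D$ be the modular operator of a
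von Neumann algebra $M$ with respect to a cyclic and separating vector $\Omega$.
If $P\geq0$, $P\Omega=0$ and $e^{iaP}Me^{-iaP}\subset M$ for $\pm a\geq0$, then
$\D^{it}P\D^{-it}=e^{\mp2\pi t}P$.

\subsection{The chain of implications}

The nuclear norm $\|\Theta\|_1\in[0,\infty]$ of a linear map $\Theta$ from a
Banach space to $\Hil$ is the infimum of $\sum_k\|f_k\|\,\|\eta_k\|$ over all
expansions $\Theta=\sum_kf_k(\cdot)\eta_k$ with bounded functionals $f_k$. It
satisfies $\|A\Theta B\|_1\leq\|A\|\,\|\Theta\|_1\|B\|$, and on $B(\Hil)$ it is
the trace norm. Define maps from $\A(I)$ to $\Hil$ by
\[
\Xi_{\tilde I,I}(\la)X=\D_{\A(\tilde I)}^\la X\Omega,\qquad
\Phi_I(\beta)X=e^{-\beta H}X\Omega,\qquad
\Psi_I(s)X=e^{-sL_0}X\Omega .
\]
The five conditions in \eqref{chain} ask, in order, for the nuclearity of
\[
e^{-sL_0},\qquad \D_{\A(\tilde I)}^\la\D_{\A(I)}^{-\la},\qquad
\Xi_{\tilde I,I}(\la),\qquad \Phi_I(\beta),\qquad \Psi_I(s)
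\]
for all $s,\beta>0$, $0<\la<1/2$ and $I\Subset\tilde I$. In the fourth condition
$I$ is a bounded interval of $\R$.

\begin{Thm}\label{net}
Let $\A$ be a M\"obius covariant net, $I\Subset\tilde I$ and $0<\la<1/2$.
\begin{itemize}
\item[\rm(a)] $\D_{\A(\tilde I)}^\la\D_{\A(I)}^{-\la}\doteq T_{\tilde I,I}(\la)$,
and $\|T_{\tilde I,I}(\la)\|_1=\Tr(e^{-sL_0})$ with $s$ as in \eqref{s}.
\item[\rm(b)] $\|\Xi_{\tilde I,I}(\la)\|_1\leq\|T_{\tilde I,I}(\la)\|_1$.
\item[\rm(c)] $\|\Psi_I(s)\|_1\leq\|\Phi_I(\tanh(s/2))\|_1$ for all $s>0$.
\end{itemize}
If $\A$ has the Bisognano-Wichmann property and $\tilde I\subset\R$ is bounded,
then also
\begin{itemize}
\item[\rm(d)] $\|\Phi_I(\beta)\|_1\leq\|\Xi_{\tilde I,I}(\la)\|_1$ for
$\beta\geq\frac12|\tilde I|\tan(\pi\la)$;
\item[\rm(e)] $\|\Phi_I(\beta)\|_1\leq\Tr(e^{-sL_0})$ for all $\beta>0$, where
$\sinh s=2\beta/|I|$.
\end{itemize}
\end{Thm}

\begin{proof}
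(a) By Borchers' theorem $\D_{\A(I_1)}$ satisfies \eqref{Bor}, so Lemma \ref{B}
applies to it. Also $\D_{\A(gI)}=U(g)\D_{\A(I)}U(g)^*$. These are the only
properties used in \eqref{T}, so that computation gives the same operator.

(b) For $X\in\A(I)$, the norm of $\D_{\A(I)}^\mu X\Omega$ is log-convex in
$\mu\in[0,1/2]$, with end values $\|X\Omega\|$ and $\|X^*\Omega\|$. Hence
$X\mapsto\D_{\A(I)}^\la X\Omega$ is a contraction. By (a), its composition with
$T_{\tilde I,I}(\la)$ is $\Xi_{\tilde I,I}(\la)$.

(c) The adjoint of \eqref{euclid} gives
$\Psi_I(s)=e^{-aH'}e^{-iuK_1}\Phi_I(a)$ with $a=\tanh(s/2)$.

(d) Proposition \ref{HD}(i) for $\tilde I$ gives
$\Phi_I(\beta)=B\,\Xi_{\tilde I,I}(\la)$ with $\|B\|\leq1$.

(e) Choose $\mu\in(0,1/4)$ with $\tan(2\pi\mu)=2\beta/|I|$. By Proposition
\ref{HD}(ii) for $I$, the map $\Phi_I(\beta)$ is the contraction
$X\mapsto\D_I^\mu X\Omega$ followed by an operator $B\simeq e^{-sL_0}$.
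\end{proof}

The chain \eqref{chain} follows. The equivalence is (a), since $s$ takes all
positive values, and the next link is (b). For the third link, given $I$ and
$\beta$, choose any bounded $\tilde I\Supset I$ and take $\la$ small in (d). For
the last link use (c), after a rotation that makes $I$ a bounded interval of
$\R$; rotations commute with $L_0$. Parts (a), (b) and (d) together contain the
quantitative estimates of \cite[Sect.~6.2]{BDL}.

\subsection{The split property}

An inclusion $N\subset M$ of factors with a common cyclic and separating vector
$\Omega$ is split if $X\in N\mapsto\D_M^{1/4}X\Omega$ is nuclear \cite{BDL1}.

\begin{Cor}
If $\Tr(e^{-s_0L_0})<\infty$, then $\A(I)\subset\A(\tilde I)$ is split whenever
$\ell(\tilde I,I)\geq s_0$.
\end{Cor}

\begin{proof}
By Theorem \ref{net}(a) and (b), we only need to know that $\A(I_1)$ is a factor.
If $X$ is central, then $\xi=X\Omega$ is fixed by the modular group. By
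\eqref{Bor}, $\|e^{iaH}\xi-\xi\|$ is then unchanged when $a$ is rescaled, so it
vanishes. The same holds for $H'$, so $\xi$ is $U$-invariant. The separating
property gives $U(g)XU(g)^*=X$ for $g$ near the identity, hence for all $g$.
Thus $X\in\bigcap_I\A(I)=\mathbb C$.
\end{proof}

\section{Existence of KMS states}\label{kms}

Let $\mathfrak A$ consist of those elements of the norm closure of
$\bigcup_{I\Subset\R}\A(I)$ whose translation orbits are norm continuous. We use
the theorem of Buchholz and Junglas \cite[Thm.~3.4]{BJ} in the same form as
\cite{BDL}. Suppose there are $c,m,n>0$ such that
$\|\Phi_I(\beta)\|_1\leq\exp(c|I|^m\beta^{-n})$ as $\beta\to0^+$, for all bounded
$I$. Then for every $\beta>0$ there is a $\beta$-KMS state on $\mathfrak A$ for
the translations.

\begin{Cor}
Let $\A$ have the Bisognano-Wichmann property, and suppose that
$\Tr(e^{-sL_0})\leq\exp(cs^{-\alpha})$ for $0<s\leq s_0$, where $c,\alpha>0$. Then
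\[
\|\Phi_I(\beta)\|_1\leq\exp\big(c|I|^\alpha\beta^{-\alpha}\big),\qquad
\beta/|I|\leq\min(1,s_0) .
\]
Hence $\mathfrak A$ has translation KMS states at all positive temperatures.
\end{Cor}

\begin{proof}
Put $v=\beta/|I|$. Since $\sinh v\leq2v$ for $v\leq1$, the number $s$ in Theorem
\ref{net}(e) is at least $v$. So $\|\Phi_I(\beta)\|_1\leq\Tr(e^{-vL_0})$.
\end{proof}

\section{Appendix: the role of the Bisognano-Wichmann property}

This section is not used above. We modify the full Fock space nets of
\cite[Sect.~3.1]{DLR} to obtain a net for which Theorem \ref{net}(d) and (e) fail.

\begin{Prop}
There are a M\"obius covariant net with $\Tr(e^{-2L_0})<\infty$ and a bounded
interval $I_0$ such that $\Phi_{I_0}(\beta)$ is not compact for any $\beta>0$.
\end{Prop}

\begin{proof}
For $n\geq1$ let $\K_n$ carry the irreducible representation of $PSL(2,\R)$ with
lowest weight $n$. Modular localization \cite{BGL} gives a covariant family of
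closed, densely defined antilinear involutions $S_{n,I}$ on $\K_n$, with
$S_{n,I}\subset S_{n,\tilde I}$ for $I\subset\tilde I$. Fix $I_0$. By
\eqref{scale}, $e^{-nH}$ has norm one on $\K_n$. So there is a unit vector
$\xi_n\in\Dom S_{n,I_0}$ with $\|e^{-nH}\xi_n\|\geq1/2$. Put
$\varepsilon_n=\|S_{n,I_0}\xi_n\|^{-1}$ and
\[
V(I)=\bigoplus_n\{\xi\oplus\varepsilon_nS_{n,I}\xi:\ \xi\in\Dom S_{n,I}\}
\ \subset\ \K=\bigoplus_n(\K_n\oplus\K_n) .
\]
These closed real subspaces are isotone and covariant. Moreover
$V(I)\cap iV(I)=0$ and $V(I)+iV(I)$ is dense, because each $S_{n,I}$ is injective
with dense domain and range.

On the full Fock space over $\K$, let $\A(I)$ be generated by the operators
$\phi(v)=l(v)+l(v)^*$ with $v\in V(I)$, where $l$ is left creation. The Fock
vacuum $\Omega$ is cyclic and separating for $\A(I)$ \cite{Sh}, and it spans
$\ker L_0$. Any rotation invariant von Neumann algebra separated by $\Omega$ is
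trivial. Indeed, a Fourier component $X$ of non-zero frequency has $X\Omega=0$ or
$X^*\Omega=0$, and one of frequency zero has $X\Omega\in\mathbb C\Omega$. This
applies to $\bigcap_I\A(I)$ and to $(\bigvee_I\A(I))'$, so $\A$ is a M\"obius
covariant net.

The trace of $e^{-2L_0}$ on $\K$ is $2e^{-2}/(1-e^{-2})^2<1$, so its trace on the
Fock space is a convergent geometric series. Now let
$v_n=\xi_n\oplus\varepsilon_nS_{n,I_0}\xi_n$. Then $\phi(v_n)\in\A(I_0)$ and
$\|\phi(v_n)\|\leq2\sqrt2$. The images
$\Phi_{I_0}(\beta)\phi(v_n)=e^{-\beta H}v_n$ are mutually orthogonal, and have
norm at least $1/2$ for $n\geq\beta$.
\end{proof}

For this net and any $0<\la<1/2$, Theorem \ref{net}(a) and (b) show that
$\Xi_{\tilde I,I_0}(\la)$ is nuclear once the bounded interval $\tilde I$ is large
enough on both sides. So modular nuclearity at fixed parameters does not imply
Buchholz-Wichmann nuclearity at any temperature.

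\smallskip
\noindent{\it Remark.} A substitute holds for every net. By
\cite[Thm.~2.1]{DLR}, $\D_{\A(I)}^{it}=C^{it}\D_I^{it}$, where $C$ is positive,
non-singular, independent of $I$ and commutes with $U$. Apply the proof of
Theorem \ref{net}(d) on the spectral subspaces where $C$ and $C^{-1}$ are
bounded, and use that $C^\la$ is closed. This gives the bound (d) for the map
$X\mapsto C^\la e^{-\beta H}X\Omega$.

\section{Final comments}

Henriques and Tener \cite{HT} have recently shown that the trace class condition
is automatic for local, diffeomorphism covariant nets. For all such nets the
bound in Theorem \ref{net}(e) is therefore finite.

The net in the Appendix has a finite character only for large $s$. We do not know
whether the trace class condition for {\em all} $s>0$ forces the
Bisognano-Wichmann property, nor whether modular nuclearity for all parameters
implies Buchholz-Wichmann nuclearity without it.

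{\footnotesize
\begin{thebibliography}{99}

\bibitem{AZ} H. Araki \& L. Zsid\'o: {\it Extension of the structure theorem of
Borchers and its application to half-sided modular inclusions}, Rev. Math. Phys.
{\bf 17} (2005), 491--543.

\bibitem{B} H.-J. Borchers: {\it The CPT theorem in two-dimensional theories of
local observables}, Commun. Math. Phys. {\bf 143} (1992), 315--332.

\bibitem{BGL} R. Brunetti, D. Guido \& R. Longo: {\it Modular localization and
Wigner particles}, Rev. Math. Phys. {\bf 14} (2002), 759--785.

\bibitem{BDL1} D. Buchholz, C. D'Antoni \& R. Longo: {\it Nuclear maps and modular
structures I}, J. Funct. Anal. {\bf 88} (1990), 233--250.

\bibitem{BDL2} D. Buchholz, C. D'Antoni \& R. Longo: {\it Nuclear maps and modular
structures II}, Commun. Math. Phys. {\bf 129} (1990), 115--138.

\bibitem{BDL} D. Buchholz, C. D'Antoni \& R. Longo: {\it Nuclearity and thermal
states in conformal field theory}, Commun. Math. Phys. {\bf 270} (2007),
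267--293. Numbering as in arXiv:math-ph/0603083.

\bibitem{BJ} D. Buchholz \& P. Junglas: {\it On the existence of equilibrium
states in local quantum field theory}, Commun. Math. Phys. {\bf 121} (1989),
255--270.

\bibitem{BW} D. Buchholz \& E. Wichmann: {\it Causal independence and the
energy-level density of states in local quantum field theory}, Commun. Math.
Phys. {\bf 106} (1986), 321--344.

\bibitem{CLL} Y. Chen, N. Lashkari \& K.L. Leung: {\it Local approximations of
global Hamiltonian from inclusion of algebras}, arXiv:2512.25062.

\bibitem{DLR} C. D'Antoni, R. Longo \& F. Radulescu: {\it Conformal nets, maximal
temperature and models from free probability}, J. Operator Theory {\bf 45}
(2001), 195--208. Numbering as in arXiv:math/9810003.

\bibitem{HT} A.G. Henriques \& J.E. Tener: {\it A genus zero functorial CFT
associated to the vacuum sector of a conformal net}, arXiv:2608.24437.

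\bibitem{N} K.-H. Neeb: {\it Finite dimensional semigroups of unitary
endomorphisms of standard subspaces}, arXiv:1902.02266.

\bibitem{RS} M. Reed \& B. Simon: ``Methods of Modern Mathematical Physics I:
Functional Analysis'', Academic Press, 1980.

\bibitem{S} B. Schroer: {\it Two-dimensional models as testing ground for
principles and concepts of local quantum physics}, arXiv:hep-th/0504206.

\bibitem{Sh} D. Shlyakhtenko: {\it Free quasi-free states}, Pacific J. Math.
{\bf 177} (1997), 329--368.

\bibitem{W} H.-W. Wiesbrock: {\it Half-sided modular inclusions of von Neumann
algebras}, Commun. Math. Phys. {\bf 157} (1993), 83--92.

\end{thebibliography}}
\end{document}
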